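# A short proof of the Davis–Pries–Wickelgren formula for the Fermat curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis, Pries and Wickelgren computed the dual of the cup product on the Fermat curve of degree $n$. This element is the defining relation of the graded Lie algebra of the fundamental group. We give a short, self-contained proof of their formula. Deleting one vertex from the usual graph $K_{n,n}$ on the curve leaves a graph with a single face, whose edges are cyclically ordered by the Chinese remainder theorem. In this ordering the relation is $\sum_t E_t\wedge(E_{t+1}+\dots+E_{t+n-1})$.

## 1. Introduction

Fix $n\ge 3$ and $\zeta=e^{2\pi\sqrt{-1}/n}$. Let $X$ be the complex projective Fermat curve of degree $n$, of genus $g=(n-1)(n-2)/2$. Let $U=\{x^n+y^n=1\}$ be its affine part. Homology has integer coefficients.

For $0\le i,j\le n-1$, the path
$$e_{i,j}(s)=\bigl(\zeta^i s^{1/n},\ \zeta^j(1-s)^{1/n}\bigr),\qquad 0\le s\le 1,$$
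runs from $b_j=(0,\zeta^j)$ to $d_i=(\zeta^i,0)$. These paths have disjoint interiors, so they form a complete bipartite graph $K_{n,n}\subset U$. Put
$$E_{i,j}=[\,e_{i,j}-e_{i,0}-e_{0,j}+e_{0,0}\,]\in H_1(U).$$
Note that $E_{0,j}=0$. Let $\mathscr C\colon H_2(X)\to\bigwedge^2H_1(X)$ be the dual of the cup product.

**Theorem 1** (Davis–Pries–Wickelgren [DPW, Theorem 1.1]). *The group $\operatorname{Im}\mathscr C$ is generated by the image of*
$$\Delta=\sum_{\substack{1\le i_1\le i_2\le n-1\\ 1\le j_1,j_2\le n-1}}\epsilon(i_1,j_1,i_2,j_2)\;E_{i_1,j_1}\wedge E_{i_2,j_2}\ \in\ {\textstyle\bigwedge^2}H_1(U),$$
*where*
$$\epsilon(i_1,j_1,i_2,j_2)=\begin{cases}
\ \ 1&\text{if } j_2-j_1\equiv i_2-i_1\not\equiv0 \pmod{n-1},\\
-1&\text{if } j_2-j_1+1\equiv i_2-i_1\not\equiv0 \pmod{n-1},\\
\ \ 0&\text{otherwise.}
\end{cases}$$

### Previous work

The only proof of Theorem 1 that I know of is the one in [DPW]. It cuts the cover $(x,y)\mapsto x$ into $n$ labelled sheets, locates the punctures, and lifts a star-shaped loop to each sheet. A gluing argument shows that the product of these lifts bounds a disc in $X$. The order of the letters in this product is then analysed, and its class modulo triple commutators is found by an induction that removes one row of generators at a time. Duque-Rosero and Pries [DP] apply the same method to cyclic quotients of $X$.

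Several related results are known. Reading intersection numbers from cyclic orders of edges is classical; see Tretkoff–Tretkoff [TT] and Tadokoro [Tad]. Kamata [K] gave an algorithm for a symplectic basis of $H_1(X)$, and Tasuki [Tas, §4.5] recently wrote one down explicitly. Such a basis gives an expression for a generator of $\operatorname{Im}\mathscr C$, which would still have to be converted into $\Delta$. The graph $K_{p,q}$ on $x^p+y^q=1$ goes back to Pham [P]. Its ribbon surface is the fibre surface of the torus link $T(p,q)$, and Baader [B] studies the surfaces given by its subgraphs.

### What is new

We use the subgraph $\Gamma=K_{n,n-1}$ obtained by deleting $b_0$ and the edges $e_{i,0}$. Since $n$ and $n-1$ are coprime, its edges can be numbered by a single index. Put $N=n(n-1)$. For $t\in\mathbb Z/N$, define
$$e_t=e_{i,j},\qquad E_t=E_{i,j},$$
where $0\le i\le n-1$ and $1\le j\le n-1$ are determined by
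$$i\equiv t \pmod n,\qquad j\equiv t\pmod{n-1}.$$

Let $\Sigma\subset U$ be a closed regular neighbourhood of $\Gamma$, made of a small disc at each vertex and a thin band along each edge. We use the complex orientation, and we normalise symplectic bases $(a_k,z_k)$ by $z_k\cdot a_k=1$.

**Theorem 2.** *The surface $\Sigma$ is the complement of an open disc in $X$. For every symplectic basis $a_1,z_1,\dots,a_g,z_g$ of $H_1(\Sigma)$, we have in $\bigwedge^2H_1(U)$*
$$\sum_{k=1}^g a_k\wedge z_k\;=\;\sum_{t\in\mathbb Z/N}\ \sum_{r=1}^{n-1}E_t\wedge E_{t+r}\;=\;\Delta. \tag{1}$$

Theorem 1 follows at once. Indeed, $H_1(\Sigma)\to H_1(X)$ is an isomorphism preserving intersection numbers. The cup product of a closed surface is dual, up to sign, to $\sum a_k\wedge z_k$ for any symplectic basis (cf. [H, Example 3.7]).

The cyclic expression in (1) and the proof below are the new contributions. The cyclic expression explains the modulus $n-1$ in Theorem 1. The proof uses only the genus of $X$ and elementary surface topology. It needs no sheets, analysis of the punctures, commutator calculus or induction, and it does not need the $E_{i,j}$ to be a basis.

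## 2. Proof of Theorem 2

In this section, first indices are read modulo $n$. Second indices of edges of $\Gamma$, and of the corresponding classes $E_{i,j}$, are read modulo $n-1$, in $\{1,\dots,n-1\}$. Thus if $e_t=e_{i,j}$, then
$$e_{t+n}=e_{i,j+1},\qquad e_{t+1}=e_{i+1,j+1}.$$

### Step 1. The boundary of $\Sigma$

At $d_i$ the function $y$ is a local coordinate, and $e_{i,j}$ lies on the ray $\arg y=2\pi j/n$. So the next edge of $\Gamma$ counterclockwise is $e_{i,j+1}$. Likewise $x$ is a local coordinate at $b_j$, and there the next edge after $e_{i,j}$ is $e_{i+1,j}$.

Walk along $\partial\Sigma$ with $\Sigma$ on the left. The walk goes forwards along the right side of $e_{i,j}$, then backwards along the left side of $e_{i,j+1}$, then forwards along the right side of $e_{i+1,j+1}$, and so on. It therefore reads the cyclic word
$$\prod_{t=1}^{N}e_t\,e_{t+n}^{-1}. \tag{2}$$
This word covers both sides of every band, so $\partial\Sigma$ is a single circle. Moreover,
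$$\chi(\Sigma)=(2n-1)-n(n-1)=1-2g=\chi(X)-1.$$
The closure of $X\smallsetminus\Sigma$ thus has one boundary circle and Euler characteristic $1$. It is connected because $X$ is, so it is a disc.

In particular $H_1(\Sigma)\cong H_1(X)$, and we may regard $H_1(\Sigma)=H_1(\Gamma)$ as a subgroup of $H_1(U)$.

### Step 2. A dual loop for each edge

The word (2) contains the segment
$$e_t^{-1}\,\bigl(e_{t-n+1}\,e_{t+1}^{-1}\bigr)\cdots\bigl(e_{t-1}\,e_{t+n-1}^{-1}\bigr)\,e_t .$$
Follow $\partial\Sigma$ along this segment, from the middle of the left side of the band of $e_t$ to the middle of its right side. Close up the path by crossing the band. The resulting loop $\gamma_t$ has homology class
$$\gamma_t=\sum_{r=1}^{n-1}(e_{t-r}-e_{t+r}).$$
It meets $\Gamma$ exactly once, crossing $e_t$ from right to left. Hence $c\cdot\gamma_t=c_t$ for every cycle $c=\sum_t c_te_t$ on $\Gamma$.

The coefficients $c_{i,j}$ of a cycle have zero row sums and zero column sums. So replacing each $e_{i,j}$ by $e_{i,j}-e_{i,0}-e_{0,j}+e_{0,0}$ does not change the cycle. Applying this to $c$ and to $\gamma_t$, we obtain in $H_1(U)$
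$$c=\sum_t(c\cdot\gamma_t)\,E_t\quad\text{for all }c\in H_1(\Sigma),\qquad\qquad \gamma_t=\sum_{r=1}^{n-1}(E_{t-r}-E_{t+r}). \tag{3}$$

### Step 3. The first equality in (1)

Since $H_1(U)$ is free abelian, we may identify $u\wedge v$ with $u\otimes v-v\otimes u$. Every $v\in H_1(\Sigma)$ satisfies $v=\sum_k\bigl((z_k\cdot v)a_k-(a_k\cdot v)z_k\bigr)$. Expanding the left tensor factors by (3) gives
$$\begin{aligned}
\sum_k(a_k\otimes z_k-z_k\otimes a_k)
&=\sum_tE_t\otimes\sum_k\bigl((a_k\cdot\gamma_t)z_k-(z_k\cdot\gamma_t)a_k\bigr)\\
&=-\sum_tE_t\otimes\gamma_t\\
&=\sum_t\sum_{r=1}^{n-1}\bigl(E_t\otimes E_{t+r}-E_t\otimes E_{t-r}\bigr).
\end{aligned}$$
Replace $t$ by $t+r$ in the last term. The result is $\sum_t\sum_rE_t\wedge E_{t+r}$.

### Step 4. The second equality in (1)

In double indices, the middle sum of (1) is $\sum_{i,j}\sum_{r=1}^{n-1}E_{i,j}\wedge E_{i+r,j+r}$. The two first indices in each term are distinct, and the term vanishes if either of them is $0$. Each pair $1\le i_1<i_2\le n-1$ of first indices arises in exactly two ways.

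- Take $i=i_1$ and $r=i_2-i_1$. This gives $+E_{i_1,j_1}\wedge E_{i_2,j_2}$, once for each $(j_1,j_2)$ with $j_2-j_1\equiv i_2-i_1\pmod{n-1}$.
- Take $i=i_2$ and $r=n-(i_2-i_1)$. This gives $-E_{i_1,j_1}\wedge E_{i_2,j_2}$, once for each $(j_1,j_2)$ with $j_2-j_1\equiv-r\equiv i_2-i_1-1\pmod{n-1}$.

For $1\le i_1\le i_2\le n-1$, the condition $i_2-i_1\not\equiv0\pmod{n-1}$ just says $i_1<i_2$. So these are exactly the terms of $\Delta$. This proves Theorems 2 and 1. $\qquad\blacksquare$

**Example.** For $n=3$ we have $(E_1,\dots,E_6)=(E_{1,1},E_{2,2},0,E_{1,2},E_{2,1},0)$. Formula (1) gives
$$\Delta=E_{1,1}\wedge E_{2,2}+E_{2,2}\wedge E_{1,2}+E_{1,2}\wedge E_{2,1}+E_{2,1}\wedge E_{1,1},$$
in agreement with [DPW, §5.2.1].

## 3. Complements

Nothing in this section is needed for Theorems 1 and 2. We first check that the other forms of the result in [DPW] also follow.

### 3.1. Étale homology

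The comparison isomorphism between singular and étale cohomology respects cup products. Tensoring with $\widehat{\mathbb Z}$, $\mathbb Z_\ell$ or $\mathbb Z/m$ therefore gives Theorem 1 for the étale homology of $X_{\overline{\mathbb Q}}$ with these coefficients. This is the form used for the Galois-theoretic applications in [DPW].

### 3.2. The classes $E_{i,j}$ form a basis of $H_1(U)$

The finite map $x^n\colon U\to\mathbb C$ is branched only over $0$ and $1$, and the preimage of $[0,1]$ is $K_{n,n}$. The straight-line retraction of $\mathbb C$ onto $[0,1]$ therefore lifts to a deformation retraction of $U$ onto $K_{n,n}$ (cf. [P]). The edges with $i=0$ or $j=0$ form a spanning tree. Its fundamental cycles are the $E_{i,j}$ with $1\le i,j\le n-1$, so these form a basis.

### 3.3. The refined statement in $\bigwedge^2H_1(U)$

Theorem 5.1 of [DPW] says that $\Delta=\sum a_k\wedge z_k$ already in $\bigwedge^2H_1(U)$. There the $a_k,z_k$ are loops for which $\prod[a_k,z_k]$ is conjugate to a particular loop $\tilde S=\tilde S_0\cdots\tilde S_{n-1}$. We recover this, including the sign.

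By definition, $\tilde S_\ell$ is the lift starting at $b_0$ of the loop in the $x$-line that goes out from $0$ and counterclockwise around each of $\zeta^{-\ell},\zeta^{1-\ell},\dots,\zeta^{n-1-\ell}$ in turn. Each turn multiplies $y$ by $\zeta$, so
$$\tilde S_\ell\simeq e_{-\ell,0}\,\Bigl(\prod_{j=1}^{n-1}e_{j-\ell-1,j}^{-1}\,e_{j-\ell,j}\Bigr)\,e_{-\ell-1,0}^{-1}.$$
With $t=\ell(n-1)+j$, the factor in the product is $e_{t+n-1}^{-1}e_t$. The outer letters of consecutive $\tilde S_\ell$ cancel. Hence $\tilde S$ is freely homotopic to the word (2), that is, to $\partial\Sigma$.

Let $F=\pi_1(U)$, a free group, with lower central series $F=F_1\supset F_2\supset\cdots$. The commutator $[u,v]=uvu^{-1}v^{-1}$ induces the standard isomorphism $\bigwedge^2H_1(U)\cong F_2/F_3$, and conjugation acts trivially on this quotient. So $\sum a_k\wedge z_k$ depends only on the conjugacy class of $\prod[a_k,z_k]$.

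We may therefore use standard generators of $\pi_1(\Sigma)$ with $\prod[a_k,z_k]=\partial\Sigma$. Their classes form a symplectic basis. It satisfies $z_k\cdot a_k=1$, because $\partial\Sigma$ runs clockwise around the complementary disc. Now (1) gives $\sum a_k\wedge z_k=\Delta$.

### 3.4. The curves $x^m+y^n=1$ with $m\mid n$

Let $m\ge2$ divide $n$. Define $e_{i,j}$ and $E_{i,j}$ on this curve as before, using $e^{2\pi\sqrt{-1}/m}$ and $s^{1/m}$ in the first coordinate. Number the edges of $\Gamma=K_{m,n-1}$ by $t\in\mathbb Z/m(n-1)$.

Since $n\equiv0\pmod m$, the two index rules at the start of Section 2 still hold. By Riemann–Hurwitz, the smooth projective model has $2g=(m-1)(n-2)$, so again $\chi(\Gamma)=1-2g$. Steps 1–3 now apply unchanged. For this curve, $\operatorname{Im}\mathscr C$ is therefore generated by the image of
$$\sum_{t\in\mathbb Z/m(n-1)}\ \sum_{r=1}^{n-1}E_t\wedge E_{t+r}.$$
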